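\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bP{\mathbb P} \def\bcp{\mathbb C\mathbb P} \def\mO{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\defin}[1]{\textit{#1}}

\begin{document}

\title{Compact proper weakly Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weakly Einstein metrics, ruled surfaces, Calabi ansatz}
\subjclass{Primary 53C25; Secondary 53C55}

\begin{abstract}
We construct compact weakly Einstein $4$--manifolds which are neither Einstein nor conformally flat. This settles the existence problem for compact proper weakly Einstein manifolds. The metrics are conformally K\"ahler and live on ruled surfaces, and one of them, on $S^2\times S^2$, is given by elementary functions. Over a curve of positive genus, we classify all weakly Einstein metrics of Calabi type. As an application, we show that the total space of any $S^2$--bundle over any closed surface carries infinitely many non-homothetic proper weakly Einstein metrics.
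\end{abstract}

\maketitle

\section{Introduction}

This paper constructs weakly Einstein metrics with non-constant scalar curvature on compact $4$--manifolds. The notion goes back to Berger~\cite{berger}, who observed that the curvature tensor $R$ of an Einstein $4$--manifold $(M,g)$ satisfies
\begin{equation}\label{WE}
\check R=\tfrac14|R|^2g,\qquad\mbox{where}\quad \check R_{ij}=R_{iabc}R_j{}^{abc}.
\end{equation}
This identity is the reason why Einstein metrics are critical for the $L^2$--norm of the curvature in dimension four, see~\cite[Chapter 4]{besse}. Euh, Park and Sekigawa~\cite{EPS1,EPS2} call a Riemannian $4$--manifold \defin{weakly Einstein} if it satisfies~(\ref{WE}).\\

Besides Einstein metrics, equation~(\ref{WE}) holds for algebraic reasons for all conformally flat metrics of zero scalar curvature. Conversely, a conformally flat solution has constant curvature or zero scalar curvature, see~\cite{GHMV}. Following Derdzinski, Park and Shin~\cite{DPS2}, a weakly Einstein metric is \defin{proper} if it is neither Einstein nor conformally flat and scalar-flat. Both excluded classes contain many compact manifolds, which leads to the following question.

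\begin{problem}\label{problem1}
Does there exist a compact proper weakly Einstein $4$--manifold? Can it be simply connected?
\end{problem}

The first proper example is a left-invariant metric on a solvable group, found by Euh, Park and Sekigawa. Arias-Marco and Kowalski~\cite{AK} showed that it accounts for all the locally homogeneous ones. Derdzinski, Euh, Kim and Park~\cite{DEKP} then constructed K\"ahler examples of local cohomogeneity one, and examples conformal to Riemannian products were obtained in~\cite{DPS2}. The algebraic curvature tensors satisfying~(\ref{WE}) are classified in~\cite{DPS1}. To our knowledge, no compact proper example has been found, and the known global results are obstructions. For instance, Park and Shin~\cite{PS} proved that a compact weakly Einstein Ricci soliton is Einstein. See~\cite{DEKP,DKP,PM} for the K\"ahler and the self-dual settings.\\

We answer both parts of Problem~\ref{problem1} affirmatively, using ruled surfaces. Our main result reads as follows.

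\begin{theorem}\label{main}
Let $L$ be a holomorphic line bundle over a compact Riemann surface $\Sigma$ of genus $\gamma$, and let $p=|\deg L|$. Suppose that
$$\gamma=0\mbox{ and }p\neq1,\qquad\mbox{or}\qquad \gamma\geq1\mbox{ and }p\geq1.$$
Then $\bP(\mO\oplus L)$ carries a Hermitian, conformally K\"ahler, weakly Einstein metric whose scalar curvature changes sign. In particular, this metric is proper.
\end{theorem}

For $\gamma=p=0$, the metric is a warped product on $S^2\times S^2$. With $\nu=\sqrt7/2$ and a suitable constant $\sigma\in(0,1)$, it is
\begin{equation}\label{explicit}
\begin{split}
g&=\frac{dr^2}{F_\sigma(r)}+F_\sigma(r)\,d\psi^2+r^2g_{S^2},\\
F_\sigma(r)&=1+\sqrt r\left(\frac{2\sigma+1}{2\nu}\sin(\nu\log r)-\cos(\nu\log r)\right).
\end{split}
\end{equation}
Here $g_{S^2}$ has curvature $1$, the angle $\psi$ has period $4\pi/\sigma$, and $r$ runs from $1$ to the next zero of $F_\sigma$.

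The only Hirzebruch surface left out of Theorem~\ref{main} is the first one, which carries the Einstein metric of Page~\cite{page}. Thus every Hirzebruch surface has a Hermitian weakly Einstein metric, whereas only two of them have a Hermitian Einstein metric~\cite{lebrun}.\\

Our metrics are of \defin{Calabi type}, see Definition~\ref{defCalabi}. In positive genus, they exhaust the proper solutions of this type.

\begin{theorem}\label{unique}
Suppose that $\gamma\geq1$, and let $g$ be a weakly Einstein metric of Calabi type on $\bP(\mO\oplus L)$. If $p\geq1$, then $g$ is homothetic to the metric constructed in Theorem~\ref{main}. If $p=0$, then $\gamma\geq2$ and $g$ is locally a product of two surfaces of opposite constant curvatures.
\end{theorem}

For $p\geq1$ the metrics have a reflection symmetry, which allows us to transfer them to non-orientable bundles.

\begin{corollary}\label{bundles}
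Let $M$ be the total space of a smooth $S^2$--bundle over a closed surface. Then $M$ carries infinitely many pairwise non-homothetic proper weakly Einstein metrics. If the base is a torus or a Klein bottle, then every weakly Einstein metric on $M$ is proper.
\end{corollary}

This covers the simply connected manifolds $S^2\times S^2$ and $\bcp^2\#\overline{\bcp}{}^2$. None of our metrics is K\"ahler, and we do not decide whether a compact K\"ahler surface can be proper weakly Einstein.\\

To prove Theorem~\ref{main}, we use the ansatz of Page~\cite{page}, B\'erard-Bergery~\cite{BB} and Calabi~\cite{calabi}, in which the metric depends on two functions $q$ and $F$ of one variable. Equation~(\ref{WE}) is quadratic in the curvature, but it factors on this ansatz. One factor makes $q$ a quadratic polynomial, as for Einstein metrics. Another is then a \emph{linear} differential equation for $F$. The local solutions in which $q$ is affine are K\"ahler, and belong to the setting of~\cite{DEKP}. Those in which $q$ is a square are conformal products, and belong to the setting of~\cite{DPS2}.

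What has to be shown is that $F$ can be positive between two zeros and have the slopes required for a smooth compactification. In Section~\ref{secSym} we take $q=1-r^2$, as Page did, and reduce the boundary conditions to one equation which is linear in the curvature of $\Sigma$. Sturm comparison then yields a positive solution. The case $p=0$ is treated in Section~\ref{secWarp}, by means of a first integral.

\section{The weakly Einstein condition and the Calabi ansatz}

\subsection{An algebraic criterion}
Given an orthonormal frame $e_0,\dots,e_3$, we write $K_{ij}$ for the sectional curvature of the plane spanned by $e_i$ and $e_j$.

\begin{lemma}\label{algebra}
Suppose that $R_{ijkl}=0$ whenever the set $\{i,j,k,l\}$ has exactly three elements, and that $K_{01}=K_{02}$ and $K_{13}=K_{23}$. Then~(\ref{WE}) holds if and only if
\begin{equation}\label{squares}
K_{01}^2=K_{13}^2\qquad\mbox{and}\qquad K_{03}^2=K_{12}^2.
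\end{equation}
If $K_{01}=K_{13}$ and $K_{03}=K_{12}$, the Ricci tensor is a multiple of $g$.
\end{lemma}

\begin{proof}
For fixed $(a,b,c)$, there is at most one $i$ with $R_{iabc}\neq0$. Hence $\check R$ is diagonal. With $N=R_{0123}^2+R_{0231}^2+R_{0312}^2$, its entries are given by
\begin{gather*}
\tfrac12\check R_{00}=2K_{01}^2+K_{03}^2+N,\qquad
\tfrac12\check R_{33}=2K_{13}^2+K_{03}^2+N,\\
\tfrac12\check R_{11}=\tfrac12\check R_{22}=K_{01}^2+K_{13}^2+K_{12}^2+N.
\end{gather*}
They coincide exactly when~(\ref{squares}) holds. The Ricci tensor is diagonal too, with entries $\sum_{j\neq i}K_{ij}$, and the last assertion follows.
\end{proof}

\subsection{Metrics of Calabi type}\label{ssCalabi}
Let $\Sigma$, $L$ and $p$ be as in the introduction. Let $g_\Sigma$ be a compatible metric on $\Sigma$ of constant Gauss curvature $k$, with area form $\omega_\Sigma$. If $p=0$, we set $\eps=0$. If $p\geq1$, we set $\eps=1$ and scale $g_\Sigma$ to have area $\pi p$, so that
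\begin{equation}\label{kvalue}
k=2\chi(\Sigma)/p.
\end{equation}
Choose a Hermitian metric on $L$ whose curvature is a constant multiple of $\omega_\Sigma$. Let $\theta$ be the connection form on the unit circle bundle $P$, with integral $2\pi$ over each fiber. Replacing $L$ by its dual does not change $\bP(\mO\oplus L)$, so we may assume that
$$d\theta=2\eps\,\omega_\Sigma.$$

\begin{definition}\label{defCalabi}
A metric on $\bP(\mO\oplus L)$ is of \defin{Calabi type} if it is the completion of a metric on $(\alpha,\beta)\times P$ of the form
\begin{equation}\label{metric}
g=\frac{dr^2}{F(r)}+F(r)\,\theta^2+q(r)\,g_\Sigma,
\end{equation}
where $q,F\in C^\infty([\alpha,\beta])$, $q>0$ on $[\alpha,\beta]$, $F>0$ on $(\alpha,\beta)$, and
\begin{equation}\label{boundary}
F(\alpha)=F(\beta)=0,\qquad F'(\alpha)=2,\qquad F'(\beta)=-2.
\end{equation}
\end{definition}

Every such pair $(q,F)$ defines a smooth metric on $\bP(\mO\oplus L)$, see~\cite{BB} or~\cite[Chapter 9]{besse}. Indeed, if $t$ is the distance to one end, then $r$ is a smooth function of $t^2$ and $\sqrt F$ is a smooth odd function of $t$ with derivative $1$ at $t=0$.

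The complex structure is the one for which $dr/F+i\theta$ and the $(1,0)$--forms of $\Sigma$ have type $(1,0)$. The metric $g$ is Hermitian, and its fundamental form $\omega=dr\wedge\theta+q\,\omega_\Sigma$ satisfies $d\omega=(q'-2\eps)\,dr\wedge\omega_\Sigma$. Therefore $e^{\varphi(r)}g$ is K\"ahler when $\varphi'=(2\eps-q')/q$. So \emph{metrics of Calabi type are conformally K\"ahler.}

\begin{lemma}\label{curvature}
Put $w=\sqrt q$, and let $\eta^1,\eta^2$ be a local oriented orthonormal coframe of $g_\Sigma$. In the coframe $e^0=dr/\sqrt F$, $e^1=w\eta^1$, $e^2=w\eta^2$, $e^3=\sqrt F\,\theta$, the metric~(\ref{metric}) satisfies the hypotheses of Lemma~\ref{algebra}, with
\begin{align*}
K_{01}&=-\frac{Fw''}{w}-\frac{F'w'}{2w}, &
K_{13}&=\frac{\eps^2F}{w^4}-\frac{F'w'}{2w},\\
K_{03}&=-\frac{F''}{2}, &
K_{12}&=\frac{k-Fw'^2}{w^2}-\frac{3\eps^2F}{w^4}.
\end{align*}
\end{lemma}

\begin{proof}
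Let $\eta^1_2$ be the connection form of $g_\Sigma$ and $m=\eps\sqrt F/q$. The equations $de^i=-\sum_j\omega^i_j\wedge e^j$ are solved by
\begin{gather*}
\omega^1_0=\frac{\sqrt F\,w'}{w}\,e^1,\qquad
\omega^2_0=\frac{\sqrt F\,w'}{w}\,e^2,\qquad
\omega^3_0=\frac{F'}{2\sqrt F}\,e^3,\\
\omega^3_1=m\,e^2,\qquad \omega^3_2=-m\,e^1,\qquad \omega^1_2=\eta^1_2-m\,e^3.
\end{gather*}
Each form $d\omega^i_j+\sum_l\omega^i_l\wedge\omega^l_j$ is then a combination of $e^i\wedge e^j$ and its Hodge dual, and the coefficients of $e^i\wedge e^j$ are the stated ones.
\end{proof}

\subsection{Reduction to a linear equation}

\begin{proposition}\label{linear}
A metric of Calabi type is weakly Einstein if
\begin{align}
q'^2-2qq''&=4\eps^2,\label{eqq}\\
F''+\left(\frac{q''}{q}+\frac{8\eps^2}{q^2}\right)F&=\frac{2k}{q}.\label{eqF}
\end{align}
In that case, its scalar curvature is
\begin{equation}\label{scal}
\Scal=\frac{8\eps^2F}{q^2}-\frac{2q'F'}{q}.
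\end{equation}
Conversely, a weakly Einstein metric of Calabi type which is not Einstein satisfies~(\ref{eqq}) and~(\ref{eqF}).
\end{proposition}

\begin{proof}
By Lemma~\ref{curvature}, $K_{01}=K_{13}$ if and only if $w^3w''=-\eps^2$, which is~(\ref{eqq}). Likewise, $K_{03}=-K_{12}$ if and only if
$$F''+\frac{q'^2+12\eps^2}{2q^2}\,F=\frac{2k}{q},$$
which is~(\ref{eqF}) once~(\ref{eqq}) holds. When both hold, $g$ is weakly Einstein by Lemma~\ref{algebra}, and $\Scal=8K_{13}$, which gives~(\ref{scal}).

Conversely, suppose that~(\ref{squares}) holds. We first show that the signs in
\begin{equation}\label{four}
K_{01}=\pm K_{13},\qquad K_{03}=\pm K_{12}
\end{equation}
can be chosen independently of $r$. Each of the four choices of signs expresses $(w'',F'')$ as an analytic function of $(w,F,w',F')$ on the region $w,F>0$. The ring of formal power series has no zero divisors, so the Taylor series of $(w,F)$ at any point of $(\alpha,\beta)$ solves one of these four systems. It is therefore the Taylor series of the analytic solution of that system with the same initial data. On a compact subinterval these data range over a compact set. The Cauchy estimates then bound the $j$--th derivatives of $w$ and $F$ by $C^{j+1}j!$, uniformly on the subinterval. Hence $w$ and $F$ are analytic on $(\alpha,\beta)$, and one choice of signs in~(\ref{four}) holds throughout.

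The equation $K_{01}=-K_{13}$ reads $(Fw')'=\eps^2F/w^3$. Since $Fw'$ vanishes at both ends, it forces $\eps=0$ and $w'=0$, and then $K_{01}=K_{13}=0$. So $K_{01}=K_{13}$ in every case. If $g$ is not Einstein, the last assertion of Lemma~\ref{algebra} leaves only $K_{03}=-K_{12}$.
\end{proof}

\begin{rem}\label{quadratic}
Differentiating~(\ref{eqq}) gives $q'''=0$. So~(\ref{eqq}) says that $q$ is a polynomial of degree at most $2$ with discriminant $4\eps^2$.
\end{rem}

\section{Symmetric solutions and bundles of non-zero degree}\label{secSym}

\subsection{Formal solutions}
In this section $\eps=1$, $q=1-r^2$, and $k$ is a real parameter. Then~(\ref{eqq}) holds, and~(\ref{eqF}) becomes
\begin{equation}\label{eqSym}
F''+VF=\frac{2k}{1-r^2},\qquad V(r)=\frac{2(3+r^2)}{(1-r^2)^2}.
\end{equation}
For $r_0\in(0,1)$, a \defin{formal solution} on $[-r_0,r_0]$ is an even solution of~(\ref{eqSym}) which satisfies~(\ref{boundary}) with $\beta=-\alpha=r_0$. We call it \defin{positive} if $F>0$ on $(-r_0,r_0)$.

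Set
$$r=\tanh x,\qquad S(x)=\frac1{\cosh x},\qquad Q=7-2S^2,\qquad F=Sy.$$
Primes on functions of $x$ denote $d/dx$. We have $dF/dr=y'\cosh x-y\sinh x$ and $d^2F/dr^2=(y''-y)/S^3$. With $r_0=\tanh x_0$, equation~(\ref{eqSym}) and the boundary conditions at $r_0$ become
\begin{equation}\label{eqy}
y''+Qy=2kS,\qquad y(x_0)=0,\qquad y'(x_0)=-2S(x_0).
\end{equation}
We define functions $u$, $v$ and $I$, which do not depend on $k$, by
\begin{gather*}
u''+Qu=0,\qquad u(0)=1,\quad u'(0)=0,\\
v''+Qv=2S,\qquad v(0)=v'(0)=0,\\
I(x)=\int_0^xu(t)S(t)\,dt.
\end{gather*}

\begin{lemma}\label{formal}
There is a formal solution on $[-r_0,r_0]$ if and only if
\begin{equation}\label{closing}
u(x_0)S(x_0)+kI(x_0)=0.
\end{equation}
It is then unique, $y=kv+cu$ for a constant $c$, and
\begin{equation}\label{wronski}
y'u-yu'=2kI.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be the unique solution of~(\ref{eqy}). Since $(y'u-yu')'=2kSu$, we have $y'u-yu'=y'(0)+2kI$. At $x_0$ this gives
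$$y'(0)=-2\big(u(x_0)S(x_0)+kI(x_0)\big).$$
As $Q$ and $S$ are even, $y$ is even if and only if $y'(0)=0$. In that case $y=kv+y(0)u$.
\end{proof}

\subsection{Comparison estimates}
The function $Q$ is increasing on $[0,\infty)$, and $Q(0)=5$. By Sturm comparison, $u$ has a first positive zero $x_1$, and
\begin{equation}\label{firstzero}
x_1\leq\frac{\pi}{2\sqrt5}<0.703,\qquad 0\leq u(x)\leq\cos(\sqrt5\,x)\quad\mbox{on }[0,x_1].
\end{equation}
Moreover, $u$ is concave and strictly decreasing on $[0,x_1]$. This is all that is needed when $k\leq0$. For $k>0$ we have to go beyond $x_1$, and we put
$$\mu=2.58,\qquad x_2=x_1+\frac{2\pi}{3\mu}<1.515.$$
Since $\cosh(1.515)<2.385$, we have
\begin{equation}\label{Sbound}
S>0.419\qquad\mbox{and}\qquad Q<6.65<\mu^2\qquad\mbox{on }[0,x_2].
\end{equation}

\begin{lemma}\label{estimate}
We have $u<0$ on $(x_1,x_2]$, and
$$u(x_2)S(x_2)<-0.314,\qquad I(x_2)<0.155.$$
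\end{lemma}

\begin{proof}
From $(u'^2+Qu^2)'=Q'u^2\geq0$ we get $u'(x_1)\leq-\sqrt5$. By~(\ref{Sbound}) and Sturm comparison,
\begin{equation}\label{secondlobe}
-u(x_1+t)\geq\frac{\sqrt5}{\mu}\sin\mu t\geq0.866\,\sin\mu t\qquad\mbox{for }0\leq t\leq\frac{2\pi}{3\mu}.
\end{equation}
So $u<0$ on $(x_1,x_2]$, and $-u(x_2)S(x_2)\geq0.866^2\cdot0.419>0.314$.

For $x^2\leq\frac12$ we have $S(x)\leq(1+x^2/2)^{-1}\leq1-\frac25x^2$. As $\pi^2/20<\frac12$, the bounds~(\ref{firstzero}) give
\begin{align*}
I(x_1)&\leq\int_0^{\pi/(2\sqrt5)}\Big(1-\frac25x^2\Big)\cos(\sqrt5\,x)\,dx\\
&=\frac1{\sqrt5}\left(1-\frac2{25}\Big(\frac{\pi^2}{4}-2\Big)\right)<0.431.
\end{align*}

It remains to bound $S$ from below on $[x_1,x_2]$. Since $S''=S(1-2S^2)$, the function $S$ is concave on $[0,\log(1+\sqrt2)]$ and convex afterwards. Its tangent line at $x=1.2$ is
$$T(x)=1.1047\ldots-0.4604\ldots\,x,$$
and $T(0.7)<0.79<S(0.7)$. Therefore $S\geq T$ on $[0.7,\infty)$, and in particular $S(x)\geq1.1-0.46\,x$ on $[0.7,1.52]$. For $t$ as in~(\ref{secondlobe}), it follows that
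$$S(x_1+t)\geq S(0.703+t)\geq0.776-0.46\,t.$$
Consequently,
\begin{align*}
I(x_1)-I(x_2)&\geq0.866\int_0^{2\pi/(3\mu)}(0.776-0.46\,t)\sin\mu t\,dt\\
&=0.866\left(0.776\cdot\frac{3}{2\mu}-\frac{0.46}{\mu^2}\Big(\frac{\sqrt3}{2}+\frac\pi3\Big)\right)>0.276,
\end{align*}
and $I(x_2)<0.431-0.276=0.155$.
\end{proof}

\begin{lemma}\label{vpositive}
We have $v>0$ on $(0,x_2]$.
\end{lemma}

\begin{proof}
Since $v''(0)=2$, the function $v$ is positive for small $x>0$. Suppose that it has a first positive zero $z\leq x_2$. On $[0,z]$ we have $v''\leq2$, so $0\leq v\leq x^2$. Put
$$h=v''+7v=2S+2S^2v,\qquad \phi(x)=\sin\big(\sqrt7\,(z-x)\big).$$
By~(\ref{Sbound}), $h>0.8$ on $[0,z]$. Two integrations by parts give $\int_0^zh\phi\,dx=0$, so $\phi$ changes sign and $z_1=z-\pi/\sqrt7$ is positive.

We have $z_1<0.33$, hence $\sqrt7\,z_1<\pi/3$ and $h<3$ on $[0,z_1]$. Thus
$$\int_0^{z_1}h|\phi|\,dx\leq\frac{3\,(1-\cos(\pi/3))}{\sqrt7}=\frac{1.5}{\sqrt7},\qquad
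\int_{z_1}^zh\phi\,dx\geq\frac{1.6}{\sqrt7}.$$
This contradicts $\int_0^zh\phi\,dx=0$.
\end{proof}

\subsection{Positive solutions}

\begin{proposition}\label{positive}
For every $k\leq2$, there exist $x_0\in(0,x_2)$ and a positive formal solution on $[-r_0,r_0]$, where $r_0=\tanh x_0$. For $k\leq0$, there is no other positive formal solution, on any interval.
\end{proposition}

\begin{proof}
Write $\Phi=uS+kI$, so that~(\ref{closing}) reads $\Phi(x_0)=0$.

Suppose that $k\leq0$. Then $\Phi$ is strictly decreasing on $[0,x_1]$, with $\Phi(0)=1$ and $\Phi(x_1)=kI(x_1)\leq0$. So it has exactly one zero $x_0\in(0,x_1]$. If $k=0$, then $x_0=x_1$ and $y=cu$, where $c>0$ because $y'(x_1)<0$. If $k<0$, then $x_0<x_1$, and by~(\ref{wronski}) the function $y/u$ decreases strictly on $[0,x_0]$ to the value $0$. In both cases $y>0$ on $[0,x_0)$.

Conversely, a positive formal solution with $k\leq0$ must have $x_0\leq x_1$. Otherwise, the left-hand side of~(\ref{wronski}) at $x_1$ would be $-y(x_1)u'(x_1)>0$, while the right-hand side is not positive. Uniqueness now follows from Lemma~\ref{formal}.

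Suppose that $0<k\leq2$. Then $\Phi(x_1)>0$, and Lemma~\ref{estimate} gives
$$\Phi(x_2)<-0.314+2\cdot0.155<0.$$
Let $x_0\in(x_1,x_2)$ be a zero of $\Phi$, and $y=kv+cu$ the corresponding solution. By Lemmas~\ref{estimate} and~\ref{vpositive}, the constant $c=-kv(x_0)/u(x_0)$ is positive. Hence $y>0$ on $[0,x_1]$.

On $[x_1,x_0]$ the function $I$ decreases to $I(x_0)=-u(x_0)S(x_0)/k>0$, so it is positive. By~(\ref{wronski}), $y/u$ increases strictly on $(x_1,x_0]$ to the value $0$. Since $u<0$ there, $y>0$ on $(x_1,x_0)$ as well.
\end{proof}

\section{Warped products and the trivial bundle}\label{secWarp}

We now take $\eps=0$, $k=1$ and $q=r^2$. Then~(\ref{eqq}) holds, and~(\ref{eqF}) is the Euler equation
\begin{equation}\label{euler}
r^2F''+2F=2.
\end{equation}
Its solution with $F(1)=0$ and $F'(1)=\sigma$ is the function $F_\sigma$ of~(\ref{explicit}). There is no reflection symmetry here, so the equality of the two slopes has to be arranged.

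\begin{proposition}\label{warped}
There exist $\sigma\in(0,1)$ and $\beta>1$ such that $F_\sigma>0$ on $(1,\beta)$, $F_\sigma(\beta)=0$ and $F_\sigma'(\beta)=-\sigma$.
\end{proposition}

\begin{proof}
Let $\sigma\in[0,1]$ and $\rho=e^{\pi/\nu}$, so that $\rho>10$. On $(1,\rho]$ we have $F_\sigma\geq F_0>0$, because
$$F_0'(r)=\Big(\nu+\frac1{4\nu}\Big)\frac{\sin(\nu\log r)}{\sqrt r}.$$
On the other hand, $F_\sigma(\rho^2)=1-\rho<0$. So the first zero $\beta(\sigma)$ of $F_\sigma$ in $(1,\infty)$ lies in $(\rho,\rho^2)$. Put $\tau(\sigma)=-F_\sigma'(\beta(\sigma))\geq0$.

Differentiation shows that
$$rF'^2-(F-1)F'+\frac{2(F-1)^2}{r}$$
is constant along any solution of~(\ref{euler}). Comparing its values at $1$ and at $\beta$, we find
\begin{equation}\label{integral}
\beta\tau^2-\tau+\frac2\beta=\sigma^2+\sigma+2.
\end{equation}
As $2/\beta<2$, this excludes $\tau=0$. The zero $\beta(\sigma)$ is thus simple, and $\beta$ and $\tau$ are continuous on $[0,1]$.

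We have $\tau(0)>0$. For $\sigma=1$, equation~(\ref{integral}) gives $10\tau^2-\tau<4$, so $\tau(1)<1$. Hence $\tau(\sigma)=\sigma$ for some $\sigma\in(0,1)$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{main}}
Suppose first that $p\geq1$. By~(\ref{kvalue}), $k\leq0$ if $\gamma\geq1$, and $k=4/p\leq2$ if $\gamma=0$ and $p\geq2$. Take $q=1-r^2$, and let $F$ be given by Proposition~\ref{positive}. This pair defines a metric of Calabi type on $\bP(\mO\oplus L)$. It is Hermitian and conformally K\"ahler by~\S\ref{ssCalabi}, and weakly Einstein by Proposition~\ref{linear}. From~(\ref{scal}),
$$\Scal|_{r=0}=8F(0)>0,\qquad \Scal|_{r=r_0}=-\frac{8r_0}{1-r_0^2}<0.$$

Suppose now that $\gamma=p=0$, and take $\sigma$ and $\beta$ from Proposition~\ref{warped}. The substitution
$$\tilde r=\frac{2r}{\sigma},\qquad \tilde F=\frac{4F_\sigma}{\sigma^2},\qquad \theta=\frac\sigma2\,d\psi,\qquad q=\frac{\sigma^2\tilde r^2}{4}$$
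puts~(\ref{explicit}) in the form~(\ref{metric}). In the variable $\tilde r$, the pair $(q,\tilde F)$ satisfies (\ref{boundary}), (\ref{eqq}) and~(\ref{eqF}). We obtain a weakly Einstein metric of Calabi type on $\bcp^1\times\bcp^1$. Its scalar curvature is $-4F_\sigma'(r)/r$, which is negative at $r=1$ and positive at $r=\beta$.

In both cases the scalar curvature is not constant, so the metric is proper.\qed

\subsection{Proof of Theorem~\ref{unique}}
Let $M=\bP(\mO\oplus L)$. We use the Chern--Gauss--Bonnet formula
\begin{equation}\label{GB}
8\pi^2\chi(M)=\int_M\Big(|W|^2+\frac{\Scal^2}{24}-\frac{|\mathrm{Ric}_0|^2}{2}\Big)dv_g,
\end{equation}
where $W$ is the Weyl tensor and $\mathrm{Ric}_0$ is the trace-free Ricci tensor. Since $\chi(M)\leq0$, an Einstein metric on $M$ would be flat, which is impossible because $\pi_2(M)\neq0$. By Proposition~\ref{linear}, $g$ satisfies~(\ref{eqq}) and~(\ref{eqF}), with $k\leq0$. By Remark~\ref{quadratic}, $q''$ is a constant.\\

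\noindent{\bf Step 1: the case $q''\geq0$.} Multiply~(\ref{eqF}) by $2F'$ and integrate by parts. Because of~(\ref{boundary}), the result is
\begin{equation}\label{energy}
\int_\alpha^\beta\frac{q'}{q^2}\left(\Big(q''+\frac{16\eps^2}{q}\Big)F^2-4kF\right)dr=0.
\end{equation}
Unless $q''=\eps=0$, the large bracket is positive on $(\alpha,\beta)$ and $q'^2=2qq''+4\eps^2$ never vanishes. This contradicts~(\ref{energy}). So $q''=\eps=0$, and $q$ is constant by~(\ref{eqq}).

Now $F''=2k/q$, and~(\ref{boundary}) forces $k<0$. Thus $p=0$, $\gamma\geq2$, and $g$ is locally the product of two surfaces of curvatures $-k/q$ and $k/q$.\\

\noindent{\bf Step 2: the case $q''<0$.} Here~(\ref{eqq}) forces $\eps=1$, so $p\geq1$. Multiplying $g$ by a constant multiplies $r$, $F$ and $q$ by that constant. After such a scaling and a translation of $r$, we have $q=1-r^2$ and $[\alpha,\beta]\subset(-1,1)$, and $F$ solves~(\ref{eqSym}).

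We claim that the midpoint $c=(\alpha+\beta)/2$ is zero, and we prove it by reflection. If $c\neq0$, we may assume that $c>0$. Let $\ell=(\beta-\alpha)/2$. For $s\in[0,\ell]$, write $F_\pm(s)=F(c\pm s)$, and define $V_\pm$ and $q_\pm$ in the same way. For $s>0$ we have $|c+s|>|c-s|$, so $V_+>V_-$ and $q_+<q_-$. The difference $D=F_+-F_-$ therefore satisfies
\begin{equation}\label{difference}
D''+V_+D=-(V_+-V_-)F_-+2k\Big(\frac1{q_+}-\frac1{q_-}\Big)<0\qquad\mbox{on }(0,\ell).
\end{equation}
Moreover $D(0)=0$, and $D(\ell)=D'(\ell)=0$ by~(\ref{boundary}).

Let $f$ solve $f''+V_+f=0$ with $f(0)=0$ and $f'(0)=1$. The function $F_+f'-F_+'f$ equals $F(c)>0$ at $s=0$. Its derivative $-2kf/q_+$ is non-negative as long as $f\geq0$. At a first zero of $f$ in $(0,\ell]$, however, its value would be $F_+f'\leq0$. Hence $f>0$ on $(0,\ell]$. But
$$\int_0^\ell f\,(D''+V_+D)\,ds=\big[fD'-f'D\big]_0^\ell=0,$$
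which contradicts~(\ref{difference}). This proves the claim.

The functions $F(r)$ and $F(-r)$ now solve~(\ref{eqSym}) with the same Cauchy data at $\beta$. So $F$ is even, and it is a positive formal solution. The uniqueness part of Proposition~\ref{positive} completes the proof.\qed

\section{Application to sphere bundles}

We prove Corollary~\ref{bundles}. Let $M\to B$ be a smooth $S^2$--bundle over a closed connected surface. Neither $M$ nor $B$ is assumed to be orientable.

\subsection{Construction of the metrics}

\begin{lemma}\label{splitting}
For infinitely many integers $p\geq2$, the bundle $M$ is isomorphic to the unit sphere bundle of $E_p\oplus\lambda$. Here $\lambda$ is a real line bundle, and $E_p$ is a plane bundle with $\det E_p\cong\det TB$ and with twisted Euler number $p$.
\end{lemma}

\begin{proof}
By Smale's theorem~\cite{smale}, $M$ is the unit sphere bundle of a Euclidean vector bundle $E$ of rank $3$. Over a surface, such a bundle is determined by $w_1$ and $w_2$. A plane bundle $E_p$ as in the statement exists for every integer $p$, and $w_2(E_p)$ is $p$ modulo $2$. Take $\lambda=\det E\otimes\det TB$. Then $w_1(E_p\oplus\lambda)=w_1(E)$, and
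$$w_2(E_p\oplus\lambda)=w_2(E_p)+w_1(B)\,w_1(\lambda)$$
equals $w_2(E)$ for all $p$ of the appropriate parity.
\end{proof}

Fix such a $p$, and give $B$ a metric of constant curvature and area $\pi p$. Its curvature is $k=2\chi(B)/p\leq2$. By Chern--Weil theory with coefficients in the orientation bundle, $E_p$ has a metric connection whose curvature is twice the area density of $B$. Let $r_0$ and $F$ be given by Proposition~\ref{positive}.

Over a disc in $B$, choose an orientation and a unit section of $\lambda$. The connection gives a form $\theta$ with $d\theta=2\omega_B$, and we let $r$ be $r_0$ times the $\lambda$--coordinate on the unit sphere. With $q=1-r^2$, formula~(\ref{metric}) defines a smooth metric on the part of $M$ over the disc.

A change of these choices changes the sign of $\theta$, of $r$, or of both. Since $F$ and $q$ are even, the local metrics patch to a metric $g_p$ on $M$. The computations in the proof of Theorem~\ref{main} are local on the base. So $g_p$ is weakly Einstein, and its scalar curvature changes sign.

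\subsection{Distinguishing the metrics}
The $L^2$--norm of the scalar curvature is invariant under homotheties, and
$$\int_M\Scal^2\,dv_{g_p}=2\pi^2p\int_{-r_0}^{r_0}\Scal^2\,(1-r^2)\,dr.$$
As $p\to\infty$, we have $k\to0$. The only zero of $u$ in $[0,x_2]$ is $x_1$, so~(\ref{closing}) gives $x_0\to x_1$. The solution of~(\ref{eqy}) depends continuously on $(k,x_0)$, together with its derivative. Hence the last integral converges to its value for $k=0$, which is positive. It follows that $\int_M\Scal^2\,dv_{g_p}\to\infty$, and the metrics $g_p$ fall into infinitely many homothety classes.

Finally, suppose that $B$ is a torus or a Klein bottle, so that $\chi(M)=0$. By~(\ref{GB}), a metric on $M$ which is Einstein, or conformally flat and scalar-flat, must be flat. Since $\pi_2(M)\neq0$, there is no such metric, and every weakly Einstein metric on $M$ is proper. This proves Corollary~\ref{bundles}.\qed

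\end{document}
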